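\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}

\title[Almost flat manifolds and average scalar curvature]{Almost flat manifolds with upper sectional and average scalar curvature bounds}
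\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed manifold with sectional curvature bounded above, average scalar curvature bounded below and sufficiently small diameter is diffeomorphic to an infranilmanifold. Thus no pointwise lower bound is needed in the mixed curvature version of Gromov's almost flat manifolds theorem.
\end{abstract}

\maketitle

\section{Introduction}

According to the Almost Flat Manifolds Theorem of Gromov and Ruh \cite{Gro,BK,Ruh}, a closed Riemannian $n$-manifold with $\max|\sec|\cdot\diam^2\le\eps_0(n)$ is diffeomorphic to an infranilmanifold. This means a quotient $G/\Gamma$, where $G$ is a simply connected nilpotent Lie group and $\Gamma$ is a discrete torsion free subgroup of $G\rtimes H$ for some compact $H\subset\Aut(G)$.

Neither curvature bound can be discarded, as small round spheres and small negatively curved surfaces show. Even $S^3$ has metrics with $\sec\le1$ and arbitrarily small diameter \cite{BG}. In this paper we keep the upper bound and ask how little of the lower bound is really needed.

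Kapovitch \cite{Kap} proved that a lower bound on the Bakry--\'Emery tensor $\Ric_{f,N}=\Ric+\Hess f-\frac{df\otimes df}{N-n}$ is enough: if $\sec\le\eps$, $\Ric_{f,N}\ge-\eps$ and $\diam\le\eps$, where $\eps=\eps(N)$, then the manifold is infranil. He conjectured that the same is true for boundaryless $\mathrm{RCD}(-\eps,N)$ spaces with curvature $\le\eps$ in the sense of Alexandrov. This was proved by J.~Wang \cite[Theorem 1.7]{Wang}, who also showed that the diffeomorphism can be made almost isometric. Other extensions of Gromov's theorem dispense with the upper sectional bound. They assume instead a lower Ricci bound together with a lower bound on the conjugate radius \cite{PWY} or on volumes in the universal cover \cite{HKRX}, or they control the curvature tensor in $L^p$ with $p\ge n/2$ \cite{DPW,CWY}.

The proofs in \cite{Kap,Wang} rest on the precompactness and the splitting theorem that come with a pointwise lower Ricci bound. We show that this bound can be replaced by an inequality on a single number, the average of the scalar curvature. All manifolds below are smooth and connected.

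\begin{theorem}[Main Theorem]\label{thm:main}
For every $n\ge2$ there is $\eps=\eps(n)>0$ such that a closed Riemannian manifold $(M^n,g)$ with
\begin{equation}\label{eq:hyp}
\sec\le1,\qquad \frac1{\vol M}\int_M\Scal\ \ge\ -n(n-1)
\end{equation}
and $\diam\le\eps$ is diffeomorphic to an infranilmanifold.

Moreover, if \eqref{eq:hyp} holds, $\theta>0$ and $\diam\le\eps(n,\theta)$, then $M$ has a metric $g'$ with $e^{-\theta}g\le g'\le e^\theta g$ and $|\sec_{g'}|\le C(n,\theta)$.
\end{theorem}

The second condition in \eqref{eq:hyp} says that the mean of the sectional curvature over all tangent planes of $M$ is at least $-1$. It follows from $\Ric+\frac12\mathcal L_Yg\ge-(n-1)g$ for any vector field $Y$, by taking the trace and integrating. In particular it follows from $\Ric_{f,N}\ge-(n-1)$ for any $f$ and any $N\le\infty$ with $N \ge n$. So the Main Theorem contains the theorem of \cite{Kap}, and hence the smooth case of the conjecture solved in \cite{Wang}. We do not treat singular spaces. Conversely, \eqref{eq:hyp} implies no Bakry--\'Emery bound, whatever the weight (Lemma~\ref{lem:ex2}).

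Given $\sec\le1$, our assumption amounts to a bound on the normalized $L^1$ norm of the curvature tensor. This is the end of the possible range. In every dimension the theorem fails for $L^p$ with $p<1$, and indeed for the average of any sublinear function of $|\Scal|$ (Lemma~\ref{lem:ex1}). The dependence of $\eps$ on $n$ is necessary already in Gromov's theorem \cite{Guz}.

For nonpositive curvature we obtain a gap theorem, which strengthens \cite[Corollary 1.2]{Kap}.

\begin{corollary}\label{cor:gap}
If $M^n$ is closed, has $\sec\le0$ and is not flat, then
\[
\vol M\le C(n)\,(\diam M)^2\int_M|\Scal| .
\]
\end{corollary}

Let us outline the proof. As in \cite{Gro,Kap} we work in the pseudo-cover $\hat M_p$, which is a ball in $T_pM$ with the metric $\exp_p^*g$. Let $\dis(p,t)$ be the largest change of a distance in the $t$-ball of $T_pM$ when the Euclidean metric is replaced by $\exp_p^*g$, divided by $t$. Most of the work goes into the following weak type estimate, which needs no assumption on diameter, volume or injectivity radius.

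\begin{theorem}[Regularity Theorem]\label{thm:reg}
For every $n\ge2$ there is $C=C(n)$ with the following property. Let $M^n$ be complete with $\sec\le1$, let $0<\eta\le1$ and $0<t\le\sqrt\eta/C$. If $A\subset M$ is a Borel set on which $\dis(\cdot,t)>\eta$, then
\[
\vol A\le C\,\frac{t^2}{\eta^2}\int_{B_{Ct}(A)}\big(n(n-1)-\Scal\big).
\]
\end{theorem}

This may be compared with a theorem of Fujioka \cite{Fuj} that goes in the opposite direction. It bounds $\int\Scal$ from below in terms of upper bounds on sectional curvature and volume and a lower bound on the injectivity radius, in analogy with an estimate of Petrunin \cite{Pet}.

Passing to the Euclidean cone over $M$ reduces the Regularity Theorem to the case $\sec\le0$. The difficulty is that there is no upper volume comparison. Near a smoothed cone point of very large angle, for example, an enormous number of disjoint flat balls surround one small piece of curvature, and the usual covering arguments break down. We therefore charge to a ball only the curvature at those points from which the ball is seen under a definite solid angle. A point has a limited supply of directions, so it cannot be charged too often. The Visibility Theorem (Theorem~\ref{thm:vis}) says that each ball with distortion $\eta$ nevertheless collects a definite amount of curvature.

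The Visibility Theorem is proved by integrating the Bochner formula, which is also the source of the curvature integrals in \cite{Pet,Fuj}. For a single convex function the formula contains a quadratic term of the wrong sign. We apply it to all convex combinations of several squared distance functions at once, with a cutoff that is a power of a quadratic polynomial in the coefficients. After averaging over the coefficients the bad term is absorbed.

Under \eqref{eq:hyp} the Regularity Theorem gives one point with small distortion at a definite scale. If the diameter is small, all points then have small distortion. Since we have no pointwise lower bound on the scalar curvature, the Ricci flow argument of \cite{Kap} is not available, and we smooth the metric directly.

\begin{theorem}[Smoothing Theorem]\label{thm:smooth}
For every $n\ge2$ and $\theta>0$ there is $\eta=\eta(n,\theta)>0$ such that the following holds. If $(M^n,g)$ is complete, $\sec\le\eta$ and $\dis(p,1)\le\eta$ for all $p$, then $M$ has a metric $g'$ with $e^{-\theta}g\le g'\le e^\theta g$ and $|\sec_{g'}|\le C(n)$.
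\end{theorem}

The theorem of Gromov and Ruh applied to $g'$ then finishes the proof.

Sections~\ref{sec:pseudo} and \ref{sec:balls} collect what we need about pseudo-covers and about balls of small distortion. The Visibility, Regularity and Smoothing Theorems are proved in Sections~\ref{sec:vis}, \ref{sec:reg} and \ref{sec:smooth}. Section~\ref{sec:main} contains the proof of the Main Theorem and an open question, and Section~\ref{sec:ex} contains the examples.

Throughout, $C$ and $c$ are positive constants depending only on the dimension. By $\Psi(\eta)$ we denote nonnegative quantities, depending only on $\eta$ and the dimension, that tend to $0$ with $\eta$. All of these may change from line to line.

\section{Pseudo-covers}\label{sec:pseudo}

Let $M^n$ be a Riemannian manifold, possibly incomplete, with $\sec\le K$ for some $K\ge0$. Suppose that $\exp_p$ is defined on the closed ball of radius $R<\pi/(2\sqrt K)$ in $T_pM$. The \emph{pseudo-cover} $\hat M_p$ is this ball with the metric $\exp_p^*g$. Its center is again denoted by $p$.

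The space $\hat M_p$ is $\mathrm{CAT}(K)$, see \cite[Section 2]{Kap} and \cite{BK}. Any two points $z,y\in\hat M_p$ are joined by a unique geodesic, which is minimizing and depends smoothly on them, and metric balls in $\hat M_p$ are convex. We write $\log_zy$ for the initial vector of this geodesic parametrized on $[0,1]$. The map $\log_z$ is a diffeomorphism onto its image.

We always take $R$ several times larger than the lengths under consideration, so the boundary of $\hat M_p$ plays no role. A ball $B_r(z)\subset\hat M_p$ is canonically isometric to the central $r$-ball in the pseudo-cover at the image of $z$ in $M$. Hence a quantity defined at a point of $M$ by means of its pseudo-cover can be evaluated at any lift of that point.

For $y\in\hat M_p$ put
\[
f_y=\tfrac12d(y,\cdot)^2,\qquad W_y=\nabla f_y,\qquad\text{so that } W_y(z)=-\log_zy .
\]
By Hessian comparison, $\Hess f_y\ge(1-Kd(y,\cdot)^2)g$ as long as $Kd(y,\cdot)^2\le1$. If $K=0$, then each $\log_z$ is $1$-Lipschitz and
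\begin{equation}\label{eq:U}
\nabla W_y=\mathrm{Id}+U_y,\qquad U_y\ge0,\qquad U_yW_y=0 ,
\end{equation}
where $U_y$ is a field of symmetric endomorphisms.

\begin{definition}
The \emph{distortion} of $M$ at $p$ on scale $r$ is
\[
\dis(p,r)=\frac1r\max\Big\{\big|\,d(y,z)-|\log_py-\log_pz|\,\big|\ :\ y,z\in\bar B_r(p)\subset\hat M_p\Big\}.
\]
\end{definition}

The distortion is continuous in $(p,r)$, tends to $0$ as $r\to0$, and is unchanged when the metric and $r$ are rescaled together.

We shall also need a form of Fubini's theorem. For two points $x,z$ of a pseudo-cover let $[xz]$ be the projection to $M$ of the geodesic from $x$ to $z$. If $h\ge0$ is a Borel function on geodesic segments, supported on segments for which both sides below are defined, then
\begin{equation}\label{eq:fubini}
\int_{x\in M}\int_{z\in\hat M_x}h([xz])=\int_{z\in M}\int_{x\in\hat M_z}h([xz]).
\end{equation}
Indeed, in terms of the initial vector $v$ of the segment, the left side is the integral of $h$ over $TM$ against the Liouville measure times the Jacobian of $\exp$ at $v$. Both this measure and this Jacobian are invariant under reversal of segments.

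\section{Geometry of almost Euclidean balls}\label{sec:balls}

Our first lemma produces a chart on a ball of small distortion. The chart is a variant of the strainer maps of \cite{BGP,LN}, and closely related statements appear in \cite[Section 3]{Kap}.

\begin{lemma}\label{lem:chart}
Suppose that $\sec\le\eta s^{-2}$ and $\dis(p,s)\le\eta$, where $\eta$ is small. Then there is a smooth $(1+\Psi(\eta))$-bi-Lipschitz embedding $F$ of $B_{s/4}(p)\subset\hat M_p$ into $\R^n$ such that $F(p)=0$ and
\begin{equation}\label{eq:chart}
\big|df_y(u)-\la F(z)-F(y),dF(u)\ra\big|\le\Psi(\eta)\,s\,|u|
\end{equation}
for all $y,z\in B_{s/4}(p)$ and $u\in T_z\hat M_p$.
\end{lemma}

\begin{proof}
Rescale so that $s=4$, identify $T_pM$ with $\R^n$, and write $\bar y=\log_py$. Let $y_j=\exp_pe_j$ and $F_j=f_p-f_{y_j}+\frac12$. Then $F(p)=0$ and $|F(y)-\bar y|\le\Psi(\eta)$ on $B_1(p)$.

Let $\gamma\colon[-3,3]\to B_4(p)$ be a unit speed geodesic with $\gamma(0)\in B_1(p)$. The map $\log_p\circ\,\gamma$ changes distances by at most $4\eta$, so it is $\Psi(\eta)$-close to a unit speed line $\ell$. For $y\in\bar B_1(p)$ the function
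\[
h(t)=f_y(\gamma(t))-\tfrac12|\ell(t)-\bar y|^2
\]
satisfies $|h|\le\Psi(\eta)$ and $h''\ge-\Psi(\eta)$ on $[-3,3]$. Hence $|h'|\le\Psi(\eta)$ on $[-2,2]$. On this interval we get
\[
|(f_y\circ\gamma)'-\la\ell-\bar y,\ell'\ra|\le\Psi(\eta),\qquad |(F\circ\gamma)'-\ell'|\le\Psi(\eta).
\]
Any two points of $B_1(p)$ have the form $\gamma(0),\gamma(t)$ with $t\le2$ for such a geodesic, so $F$ is $(1+\Psi(\eta))$-bi-Lipschitz. Evaluating both inequalities at $t=0$ gives \eqref{eq:chart}.
\end{proof}

\begin{corollary}\label{cor:chart}
Under the assumptions of Lemma~\ref{lem:chart} the following hold.
\begin{enumerate}
\item For $y,y',z\in B_{s/4}(p)$ we have $\big|\,|\log_zy-\log_zy'|-d(y,y')\big|\le\Psi(\eta)s$. In particular, $\dis(z,s/8)\le\Psi(\eta)$ for all $z\in B_{s/8}(p)$.
\item If $B_r(y)\subset B_{s/4}(p)$, then $\vol B_r(y)$ is at most $1+\Psi(\eta)$ times the volume of a Euclidean $r$-ball.
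\item If $\sec\le0$ and $B_{2r}(y)\subset B_{s/4}(p)$, then $\int_{B_r(y)}\tr U_y\le\Psi(\eta)r^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:chart}, the vector $\log_zy-\log_zy'$ is $\Psi(\eta)s$-close to $dF_z^*(F(y)-F(y'))$. This gives (1), and (2) holds because $F$ is almost isometric.

For (3) let $v(t)=\vol B_t(y)$. The divergence theorem for $W_y$ gives
\[
\int_{B_t(y)}\tr U_y=tv'(t)-nv(t)=t^{n+1}\big(t^{-n}v(t)\big)' .
\]
The left side is nondecreasing in $t$. Dividing by $t^{n+1}$ and integrating over $[r,2r]$, we bound $c\,r^{-n}\int_{B_r(y)}\tr U_y$ by $(2r)^{-n}v(2r)-r^{-n}v(r)$. This is at most $\Psi(\eta)$ by (2), since $v(r)$ is at least the Euclidean volume.
\end{proof}

The next lemma shows that in nonpositive curvature the distortion inside a simplex is controlled by its edges. It uses barycentric simplices, as in \cite{Kle}.

Let $\sec\le0$ and let $y_0,\dots,y_n$ be points of a pseudo-cover. For a probability vector $\mu$, the function $f_\mu=\sum\mu_jf_{y_j}$ has Hessian $\ge g$. So it has a unique minimum point $z_\mu$. This point depends continuously on $\mu$ and lies in every closed ball containing the $y_j$.

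\begin{lemma}\label{lem:simplex}
Let $z$ be a point such that the vectors $p_j=\log_zy_j$ span a nondegenerate simplex $\Delta$ and
\[
d(y_i,y_j)^2\le|p_i-p_j|^2+\eps^2\qquad\text{for all } i,j .
\]
Put $p_\mu=\sum\mu_jp_j$ and $\Delta_\eps=\{u:\bar B_\eps(u)\subset\Delta\}$. Then
\begin{enumerate}
\item $|\log_zz_\mu-p_\mu|\le\eps$ for all $\mu$;
\item every $u\in\Delta_\eps$ equals $\log_zz_\mu$ for some $\mu$;
\item $d(\exp_zu,\exp_zu')\le|u-u'|+3\eps$ for all $u,u'\in\Delta_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(\mu)=2f_\mu(z_\mu)$ and $V_0(\mu)=\sum\mu_j|p_j-p_\mu|^2$. Since $\log_z$ is $1$-Lipschitz,
\[
V(\mu)\ge\sum\mu_j|\log_zz_\mu-p_j|^2=V_0(\mu)+|\log_zz_\mu-p_\mu|^2 .
\]
Since $\Hess f_\mu\ge g$, we have $V(\mu)+d(z_\mu,w)^2\le2f_\mu(w)$ for all $w$. Apply this to $\mu$ with $w=z_\nu$, and then to $\nu$ with $w=y_i$. This gives
\begin{align*}
d(z_\mu,z_\nu)^2+V(\mu)+V(\nu)&\le\sum_{i,j}\mu_i\nu_j\,d(y_i,y_j)^2\\
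&\le|p_\mu-p_\nu|^2+V_0(\mu)+V_0(\nu)+\eps^2 .
\end{align*}
Combining the two displays, we get
\begin{equation}\label{eq:var}
d(z_\mu,z_\nu)^2+|\log_zz_\mu-p_\mu|^2+|\log_zz_\nu-p_\nu|^2\le|p_\mu-p_\nu|^2+\eps^2 .
\end{equation}
The case $\nu=\mu$ gives (1). For $u\in\Delta_\eps$, the map $p_\mu\mapsto u+p_\mu-\log_zz_\mu$ sends $\bar B_\eps(u)$ to itself, and Brouwer's theorem gives (2). Statement (3) follows from (1), (2) and \eqref{eq:var}.
\end{proof}

\section{Visibility Theorem}\label{sec:vis}

In this section $N$ is a manifold of dimension $m\ge2$ with $\sec\le0$, and $\sigma=-\Scal\ge0$. All sectional curvatures lie in $[-\sigma/2,0]$, so
\begin{equation}\label{eq:sigma}
-\Ric(u,u)\le\sigma|u|^2,\qquad\|R(\cdot,u)u\|\le\sigma|u|^2 .
\end{equation}
We fix the constants
\[
b=\frac1{2(m+1)},\qquad\delta=\frac{b^4}{m+8},\qquad T=60m,\qquad\Lambda=4T+3 .
\]

\begin{definition}
A point $z\in\hat N_x$ \emph{sees $x$ on scale $\rho$} if $d(x,z)\le\Lambda\rho$ and
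\[
|\log_zy-\log_zx|\ge b\rho\qquad\text{whenever } d(x,y)=\rho .
\]
The set of such points $z$ is denoted by $V(x,\rho)$.
\end{definition}

\begin{lemma}\label{lem:V}
Let $z\in V(x,\rho)$. Then the geodesic from $x$ to $z$ lies in $V(x,\rho)$, and $\log_z(B_\rho(x))$ contains the ball $B_{b\rho}(\log_zx)$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, the derivative of $\frac12|W_x-W_y|^2$ in the direction $W_x$ equals
\[
\la(U_x-U_y)W_x,W_x-W_y\ra=-\la U_yW_x,W_x\ra\le0 .
\]
So $|W_x-W_y|$ does not increase along geodesics issuing from $x$, which is the first claim. The set $\exp_z(B_{b\rho}(\log_zx))$ is connected, contains $x$ and misses $\partial B_\rho(x)$. This gives the second claim.
\end{proof}

\begin{theorem}[Visibility Theorem]\label{thm:vis}
There are $\eta_0,c>0$, depending only on $m$, such that if $\dis(x,50\rho)=\eta\le\eta_0$, then
\[
\int_{V(x,\rho)}\sigma\cdot d(x,\cdot)^{2-m}\ \ge\ c\,\eta^2 .
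\]
\end{theorem}

The proof occupies the rest of the section. The statement is scale invariant, so we take $\rho=1$ and write $V=V(x,1)$.

Choose unit vectors $v_0,\dots,v_m\in T_xN$ forming a regular simplex. Then $\sum v_j=0$ and $|v_i-v_j|^2=2+2/m$ for $i\ne j$. Let $y_j=\exp_xv_j$, and write $f_j,W_j,U_j$ for $f_{y_j},W_{y_j},U_{y_j}$. The functions
\[
D_{ij}=d(y_i,y_j)^2-|W_i-W_j|^2\ \ge0
\]
measure how much the logarithm at a point shrinks the edges of the simplex. For $\mu$ in the hyperplane $\{\sum\mu_j=1\}\subset\R^{m+1}$ put
\[
f_\mu=\sum\mu_jf_j,\quad X_\mu=\sum\mu_jW_j,\quad U_\mu=\sum\mu_jU_j,\quad D_\mu=\frac14\sum_{i,j}\mu_i\mu_jD_{ij}.
\]
Since $|W_j|^2=2f_j$, the function $D_\mu$ differs from $\frac12|X_\mu|^2-f_\mu$ by a constant. Therefore
\begin{equation}\label{eq:gradD}
\nabla D_\mu=U_\mu X_\mu .
\end{equation}

Let $\bar\mu=(2b,\dots,2b)$, and let $\cB$ be the closed ball of radius $b$ about $\bar\mu$ in the hyperplane. On $\cB$ we have $b\le\mu_j\le1$. Put $D=D_{\bar\mu}$ and
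\begin{align*}
\Omega&=\{z\in\bar B_\Lambda(x):D_{ij}(z)\le2\delta/b^2\text{ for all }i,j\},\\
\Omega'&=\{z\in\bar B_{2T}(x):D(z)\le\delta/4\}.
\end{align*}
If $z\in\bar B_\Lambda(x)$ and $D_\mu(z)\le\delta$ for some $\mu\in\cB$, then $z\in\Omega$. In particular $\Omega'\subset\Omega$.

\begin{lemma}\label{lem:Omega}
If $\eta_0$ is small, then $\Omega\subset V$, and at every point of $\Omega$
\begin{equation}\label{eq:nondeg}
\Big|\sum\nu_jW_j\Big|\ge|\nu|\qquad\text{whenever }\sum\nu_j=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\Omega$. We have $2\delta/b^2\le b^2/4$, and $d(y_i,y_j)$ is $50\eta$-close to $|v_i-v_j|$. So for small $\eta_0$ and $i\ne j$, the number $|W_i-W_j|^2$ differs from $2+2/m$ by at most $\frac2{m(m+1)}$. If $\sum\nu_j=0$, then
\[
\Big|\sum\nu_jW_j\Big|^2=-\frac12\sum_{i,j}\nu_i\nu_j|W_i-W_j|^2\ge\Big(1+\frac1m\Big)|\nu|^2-\frac1m|\nu|^2 ,
\]
which is \eqref{eq:nondeg}.

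Now apply Lemma~\ref{lem:simplex} at $z$ with $\eps=b/2$. By \eqref{eq:nondeg}, the simplex $\Delta$ contains the ball of radius $2b$ about $p_{\bar\mu}$. We have $z_{\bar\mu}=x$ because $\sum v_j=0$, so $|\log_zx-p_{\bar\mu}|\le b/2$. Hence
\[
B_b(\log_zx)\subset\Delta_\eps\subset\log_z(\bar B_1(x)).
\]
As $\log_z$ is a homeomorphism, the open ball on the left contains no image of a point of $\partial B_1(x)$. Thus $z\in V$.
\end{proof}

The following estimate is the main step. Its right side involves curvature only on $\Omega$, and nothing is assumed about the geometry elsewhere.

\begin{proposition}\label{prop:key}
$\displaystyle\int_{\Omega'}|\nabla D|\le\Psi(\eta)+C\int_\Omega\sigma$.
\end{proposition}

\begin{proof}
For a symmetric endomorphism $U$ put $\cP(U)=(\tr U)U-U^2$. If $e_1,\dots,e_m$ is an orthonormal basis, then
\[
\la\cP(U)X,X\ra=\sum_\alpha\la(U\wedge U)(X\wedge e_\alpha),X\wedge e_\alpha\ra ,
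\]
where $U\wedge U$ is the restriction of $U\otimes U$ to bivectors. Hence $0\le U\le U'$ implies $0\le\cP(U)\le\cP(U')$. Let $\bar U=\sum U_j$. For $\mu\in\cB$ we have $b\bar U\le U_\mu\le\bar U$, and therefore
\begin{equation}\label{eq:P}
b^2\cP(\bar U)\le\cP(U_\mu)\le\cP(\bar U).
\end{equation}

\smallskip
\emph{Step 1: an integral identity.}
Fix $\mu\in\cB$ and abbreviate $X=X_\mu$, $U=U_\mu$. Let $S=\nabla X=\mathrm{Id}+U$ and $Z=(\tr U)X-UX$. Since $X$ is a gradient, the Bochner formula reads
\[
\dv\big((\tr S)X-SX\big)=(\tr S)^2-|S|^2-\Ric(X,X).
\]
The vector field on the left is $(m-1)X+Z$, so
\begin{equation}\label{eq:divZ}
\dv Z=(m-1)\tr U+\tr\cP(U)-\Ric(X,X).
\end{equation}

Let $\lambda=\frac12(2T+1)^{-2}$ and $k=m/\lambda$, and put
\[
Q(z,\mu)=\frac{D_\mu(z)}\delta+\frac{|\mu-\bar\mu|^2}{b^2}+\lambda f_\mu(z),\qquad
\chi=(1-Q)_+^k,\qquad\chi_1=k(1-Q)_+^{k-1}.
\]
For $\mu\in\cB$ the three terms of $Q$ are nonnegative. In particular $\chi_1\ge k\chi$. If $Q(z,\mu)<1$, then $f_\mu(z)<1/\lambda$, so $d(x,z)<\Lambda$. Also $D_\mu(z)<\delta$, so $z\in\Omega$.

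By \eqref{eq:gradD} we have $\nabla Q=\delta^{-1}UX+\lambda X$, and $\la UX,Z\ra=\la\cP(U)X,X\ra$. Integrating $\dv(\chi Z)$ over $\hat N_x$ and using \eqref{eq:divZ}, we obtain
\begin{equation}\label{eq:identity}
\begin{split}
&\int\Big(\delta^{-1}\chi_1\la\cP(U)X,X\ra-\chi\tr\cP(U)\Big)\\
&\qquad+\int\Big(\lambda\chi_1\la X,Z\ra-(m-1)\chi\tr U\Big)=-\int\chi\Ric(X,X).
\end{split}
\end{equation}

\smallskip
\emph{Step 2: the quadratic terms.}
We claim that at every point $z$
\begin{equation}\label{eq:quad}
\delta^{-1}\int_{\cB}\chi_1\la\cP(U_\mu)X_\mu,X_\mu\ra\,d\mu\ \ge\ \int_{\cB}\chi\tr\cP(U_\mu)\,d\mu .
\end{equation}
We may assume that $Q(z,\cdot)<1$ somewhere in $\cB$, so that $z\in\Omega$. The function $Q(z,\cdot)$ is a quadratic polynomial on the hyperplane, and it is $\ge1$ on $\partial\cB$. Hence it has a minimum point $\mu_0$ in the interior of $\cB$, and
\[
Q(z,\mu_0+\nu)=Q(z,\mu_0)+H(\nu)
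\]
for a quadratic form $H\ge0$. This form is definite, since otherwise $Q$ would be constant on a line through $\mu_0$. So $\{Q(z,\cdot)<1\}$ is an ellipsoid centered at $\mu_0$, and it lies inside $\cB$. Since $z\in\Omega$,
\[
H(\nu)=\frac1{4\delta}\sum_{i,j}\nu_i\nu_jD_{ij}+\frac{|\nu|^2}{b^2}\le\frac{m+3}{2b^2}|\nu|^2 .
\]

Choose orthonormal coordinates $t_1,\dots,t_m$ on the hyperplane, centered at $\mu_0$, in which $H=\sum h_at_a^2$. By symmetry $\int\chi_1t_a\,d\mu=0$, and $\int\chi_1t_at_{a'}\,d\mu=0$ for $a\ne a'$. Integration by parts gives
\[
\int\chi\,d\mu=-\int t_a\frac{\partial\chi}{\partial t_a}\,d\mu=2h_a\int\chi_1t_a^2\,d\mu ,
\]
and so $\int\chi_1t_a^2\,d\mu\ge\frac{b^2}{m+3}\int\chi\,d\mu$.

The map $\mu\mapsto X_\mu(z)$ is an affine map between $m$-dimensional spaces. By \eqref{eq:nondeg}, all singular values of its linear part are at least $1$. It follows that
\[
\int\chi_1\la X_\mu,u\ra^2\,d\mu\ge\frac{b^2}{m+3}|u|^2\int\chi\,d\mu\qquad\text{for all }u\in T_z\hat N_x .
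\]
Apply this to the eigenvectors of $\cP(\bar U)$ and use the first inequality in \eqref{eq:P}. We find that the left side of \eqref{eq:quad} is at least
\[
\frac{b^4}{(m+3)\delta}\,\tr\cP(\bar U)\int\chi\,d\mu .
\]
The first factor exceeds $1$, so the second inequality in \eqref{eq:P} proves \eqref{eq:quad}.

\smallskip
\emph{Step 3: the linear terms.}
Let $\mu\in\cB$. We always have $\la X,Z\ra\ge0$. Suppose that $d(x,z)\ge4$. Then $|W_j|\ge3$ and $|X-W_j|\le2$, so the component of $X$ along $W_j$ has length at least $1$. Since $U_j\ge0$ and $U_jW_j=0$, we get $\la U_jX,X\ra\le(|X|^2-1)\tr U_j$. Summing with weights $\mu_j$ gives $\la X,Z\ra\ge\tr U$.

As $\lambda\chi_1\ge m\chi$, the second integrand in \eqref{eq:identity} is therefore at least $\chi\tr U$ outside $B_4(x)$. Inside $B_4(x)$ it is at least $\chi\tr U-m\chi\tr U$. Now integrate \eqref{eq:identity} over $\mu\in\cB$. Using \eqref{eq:quad}, \eqref{eq:sigma} and $|X|\le\Lambda+1$ on $\Omega$, we get
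\begin{equation}\label{eq:lin}
\int_{\cB}\int\chi\tr U_\mu\le C\int_{B_4(x)}\tr\bar U+C\int_\Omega\sigma .
\end{equation}
We have $B_4(x)\subset B_5(y_j)$ and $B_{10}(y_j)\subset B_{12}(x)$. So Corollary~\ref{cor:chart}(3) with $s=50$ bounds the first term on the right by $\Psi(\eta)$.

Finally, let $z\in\Omega'$ and $|\mu-\bar\mu|\le b/4$. Then $\mu_j\le\frac98\bar\mu_j$ and $\lambda f_\mu(z)\le\frac14$, so
\[
Q(z,\mu)\le\frac{81}{64}\cdot\frac14+\frac1{16}+\frac14<\frac34 .
\]
Hence the left side of \eqref{eq:lin} is at least $c\int_{\Omega'}\tr\bar U$. By \eqref{eq:gradD} we have $|\nabla D|\le(2T+1)\tr\bar U$ on $\Omega'$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of the Visibility Theorem]
Denote the integral in the statement by $I$. We may assume that $I$ is less than a small constant depending on $m$, since otherwise there is nothing to prove. Put
\[
h_1=|\nabla D|\,\mathbf 1_{\Omega'},\qquad h_2=\sigma\,\mathbf 1_V .
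\]
By Lemma~\ref{lem:Omega} and Proposition~\ref{prop:key}, $\int h_1\le\Psi(\eta)+CI$.

Let $S^{m-1}$ be the unit sphere in $T_xN$. Let $a(v,\tau)$ and $J(v,\tau)$ be the norm and the Jacobian of the differential at $v$ of the map $S^{m-1}\to\hat N_x$, $v\mapsto\exp_x\tau v$. The volume element of $\hat N_x$ is $J\,d\tau\,dv$. By Rauch comparison all $m-1$ singular values of this differential are at least $\tau$, so
\begin{equation}\label{eq:aJ}
1\le\tau^{1-m}J,\qquad\tau\le a\le\tau^{2-m}J .
\end{equation}
The Jacobi equation and \eqref{eq:sigma} give
\begin{equation}\label{eq:jacobi}
a(v,\tau)-\tau\le\tau\int_0^\tau\sigma(\exp_x\tau'v)\,a(v,\tau')\,d\tau' .
\end{equation}

Choose $O\in SO(m)$ and $t\in[T,2T]$ uniformly at random. Let $w_i=Ov_i$, and let $\alpha_{ij}$ be the shortest arc in $S^{m-1}$ from $w_i$ to $w_j$. Define
\begin{align*}
I_1&=\sum_i\int_1^{2T}h_1(\exp_x\tau w_i)\,d\tau,\\
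I_2&=\sum_{i<j}\int_{\alpha_{ij}}h_1(\exp_xtv)\,a(v,t)\,dv,\\
I_3&=\sum_{i<j}\int_{\alpha_{ij}}\int_0^{2T}h_2(\exp_x\tau v)\,a(v,\tau)\,d\tau\,dv .
\end{align*}
Each point of a rotated arc is uniformly distributed on $S^{m-1}$. So by \eqref{eq:aJ}, the means of $I_1$ and $I_2$ are at most $C\int h_1$, and the mean of $I_3$ is at most $CI$. By Markov's inequality we can fix $O$ and $t$ such that
\[
I_1+I_2\le\Psi(\eta)+CI,\qquad I_3\le CI .
\]

We claim that $D<\delta/4$ on each curve $\exp_x(t\alpha_{ij})$. Consider the path that starts at $\exp_xw_i$, runs radially to $\exp_xtw_i$ and then follows this curve. At its initial point $D\le\Psi(\eta)$ by Corollary~\ref{cor:chart}(1). As long as $D\le\delta/4$ the path stays in $\Omega'$, and on this part the variation of $D$ is at most $I_1+I_2$. Since $\eta_0$ and $I$ are small, $D$ never reaches $\delta/4$. This proves the claim.

Thus these curves lie in $\Omega'\subset V$. By Lemma~\ref{lem:V}, $\exp_x\tau v\in V$ for all $v\in\alpha_{ij}$ and $\tau\le t$, so at these points $\sigma=h_2$.

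The straight segment from $tw_i$ to $tw_j$ in $T_xN$ has the form $\{\tau(v)v:v\in\alpha_{ij}\}$ with $\tau(v)\le t$. By the Gauss lemma, the length of its image under $\exp_x$ exceeds its Euclidean length by at most
\[
\int_{\alpha_{ij}}\big(a(v,\tau(v))-\tau(v)\big)\,dv .
\]
By \eqref{eq:jacobi} this is at most $2TI_3$. Therefore
\[
d(\exp_xtw_i,\exp_xtw_j)\le|tw_i-tw_j|+CI .
\]
So Lemma~\ref{lem:simplex} applies at $x$ to the points $\exp_xtw_j$, with $\eps=C\sqrt I\le10$. The simplex with vertices $tw_j$ contains the ball of radius $t/m\ge60$ about the origin, so $\Delta_\eps\supset\bar B_{50}(0)$. As $\exp_x$ does not decrease distances, Lemma~\ref{lem:simplex}(3) gives $\eta=\dis(x,50)\le C\sqrt I$.
\end{proof}

\section{Regularity Theorem}\label{sec:reg}

We first treat nonpositive curvature, keeping the notation $\sigma,b,\Lambda,\eta_0$ of the previous section.

\begin{proposition}\label{prop:npc}
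Let $N^m$ have $\sec\le0$, and let $0<\eta\le\eta_0$ and $t>0$. Let $A\subset N$ be a Borel set such that for every $x\in A$ the ball $\bar B_{10\Lambda t}(x)$ is compact and $\dis(x,r)\ge\eta$ for some $r\le t$. Then
\[
\vol A\le C\,\frac{t^2}{\eta^2}\int_{B_{\Lambda t}(A)}\sigma .
\]
\end{proposition}

\begin{proof}
For $x\in A$ let $\rho(x)\in(0,t/50]$ be the least number with $\dis(x,50\rho(x))=\eta$. The function $\rho$ is lower semicontinuous, hence Borel. For $z\in B_{\Lambda t}(A)$ let $G_z$ be the set of points $x\in\hat N_z$ that project into $A$ and that $z$ sees on scale $\rho(x)$. Integrate the inequality of the Visibility Theorem over $x\in A$ and use \eqref{eq:fubini}. This gives
\begin{equation}\label{eq:swap}
c\,\eta^2\vol A\le\int_{z\in B_{\Lambda t}(A)}\sigma(z)\int_{x\in G_z}d(z,x)^{2-m}.
\end{equation}

We claim that
\begin{equation}\label{eq:G}
\vol\big(G_z\cap B_r(z)\big)\le Cr^m\qquad\text{for all } r>0 .
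\end{equation}
Suppose first that some $x\in G_z\cap B_r(z)$ has $\rho(x)\ge r$. Then $B_r(z)\subset B_{2r}(x)\subset B_{12\rho(x)}(x)$, and \eqref{eq:G} follows from Corollary~\ref{cor:chart}(2).

Otherwise, Vitali's lemma gives points $x_i\in G_z\cap B_r(z)$, with $\rho_i=\rho(x_i)<r$, such that the balls $B_{\rho_i}(x_i)$ are disjoint and the balls $B_{5\rho_i}(x_i)$ cover $G_z\cap B_r(z)$. By Corollary~\ref{cor:chart}(2), the left side of \eqref{eq:G} is at most $C\sum\rho_i^m$. The sets $\log_z(B_{\rho_i}(x_i))$ are disjoint and lie in the Euclidean ball of radius $2r$. By Lemma~\ref{lem:V} they contain balls of radii $b\rho_i$. Hence $\sum\rho_i^m\le Cr^m$, which proves \eqref{eq:G}.

Since $G_z\subset B_{\Lambda t}(z)$, summing \eqref{eq:G} over dyadic annuli shows that the inner integral in \eqref{eq:swap} is at most $Ct^2$.
\end{proof}

\begin{proof}[Proof of the Regularity Theorem]
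Let $N=(0,\infty)\times M$ with the cone metric $dr^2+r^2g$, and let $m=n+1$. Since $\sec_M\le1$, the cone has $\sec\le0$, and
\[
\sigma=r^{-2}\big(n(n-1)-\Scal_M\big).
\]

We first compare the distortions of $M$ and $N$. Near its center, the pseudo-cover of $N$ at $(1,p)$ is the cone over $\hat M_p$. Let $y,z\in\bar B_t(p)\subset\hat M_p$, and put $v=\log_py$, $w=\log_pz$ and $d=d(y,z)$. The points $(1,y)$ and $(1,z)$ lie within distance $t$ of $(1,p)$, and the distance between them is $2\sin(d/2)\ge d-t^3/3$.

The logarithm of $(1,y)$ at $(1,p)$ is
\[
\Big(\cos|v|-1,\ \frac{\sin|v|}{|v|}\,v\Big)\in\R\oplus T_pM .
\]
Up to a translation this is the exponential map of the unit sphere, so it is a $1$-Lipschitz function of $v$. Hence
\[
d-t^3/3\le|v-w|+t\dis_N((1,p),t).
\]
On the other hand, Rauch comparison gives $d\ge\frac{\sin t}t|v-w|\ge|v-w|-t^3/3$. Thus
\[
\dis_M(p,t)\le\dis_N((1,p),t)+t^2 .
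\]

Take the constant $C$ in the theorem so large that $t^2\le\eta/2$ and $20\Lambda t\le1/2$. The cone is invariant under dilations, so for $(r,p)\in[1,2]\times A$ we have
\[
\dis_N((r,p),rt)=\dis_N((1,p),t)>\eta/2 .
\]
Closed balls of radius $1/2$ about these points are compact, because $M$ is complete. Apply Proposition~\ref{prop:npc} to $[1,2]\times A$, with $2t$ and $\min\{\eta/2,\eta_0\}$ in place of $t$ and $\eta$. The volume of $[1,2]\times A$ is at least $\vol A$, and its $2\Lambda t$-neighborhood lies in $[\frac12,\frac52]\times B_{4\Lambda t}(A)$. The theorem follows.
\end{proof}

\section{Smoothing Theorem}\label{sec:smooth}

We embed a piece of each pseudo-cover in its $L^2$ space, as in the smoothing constructions of \cite{Abr,PWY}. In our situation the image is controlled only in $C^1$. We replace it by a nearby submanifold with bounded second fundamental form, defined by averaging points and tangent projections. This device is familiar from manifold fitting \cite{FMN}. The construction involves no choices, and for that reason it descends to $M$.

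\begin{proof}[Proof of the Smoothing Theorem]
Rescale so that $\sec\le\eta/64$ and $\dis(p,8)\le\eta$ for all $p$. Let $r>0$ be small, depending on $n$ and $\theta$. Take $\eta$ so small that $\Psi(\eta)\le r$ in Lemma~\ref{lem:chart}. Fix a smooth function $\beta\colon\R\to\R$ that vanishes on $[\frac12,\infty)$ and satisfies
\[
\int_{\R^n}\beta'(|y|^2/2)^2\,y_1^2\,dy=1 .
\]

\smallskip
\emph{Step 1: the embedding.}
Fix $p\in M$. Let $F\colon B_2(p)\to\R^n$ be the chart from Lemma~\ref{lem:chart}; its image contains the unit ball. Let $\mathcal H=L^2(B_2(p))$. Define a smooth map $\Phi\colon B_{1/2}(p)\to\mathcal H$ and a linear map $L\colon\R^n\to\mathcal H$ by
\[
\Phi(z)(y)=\beta(f_y(z)),\qquad(L\zeta)(y)=-\beta'(|F(y)|^2/2)\,\la F(y),\zeta\ra .
\]
Changing variables by $F$ shows that $\|L\zeta\|=(1+O(r))|\zeta|$. Since $d\Phi_z(u)(y)=\beta'(f_y(z))\,df_y(u)$, estimate \eqref{eq:chart} gives
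\begin{equation}\label{eq:dPhi}
\|d\Phi_z-L\circ dF_z\|\le C\big(r+d(p,z)\big).
\end{equation}
Integrating along geodesics, we find $c_0=c_0(n)\in(0,\frac14)$ such that for small $r$ the map $\Phi$ is a $2$-bi-Lipschitz embedding on $B_{2c_0}(p)$.

Let $S=r^{-1}\Phi(B_{c_0}(p))$ and $o=r^{-1}\Phi(p)$. For $w\in S$ let $\Pi_w$ be the orthogonal projection onto $T_wS$. Let $\Pi$ be the orthogonal projection onto $E=L(\R^n)$, and let $\Pi^\perp=1-\Pi$. The constructions below commute with translations, so in the estimates we take $o$ as the origin.

All points of $S$ within distance $5$ of $o$ come from $B_{10r}(p)$. By \eqref{eq:dPhi}, the set $r^{-1}\Phi(B_{20r}(p))$ is a graph over a domain in $E$ containing the ball of radius $10$. At its points
\begin{equation}\label{eq:flat}
\|\Pi_w-\Pi\|\le Cr,\qquad\|\Pi^\perp w\|\le Cr .
\end{equation}

\smallskip
\emph{Step 2: the smoothed submanifold.}
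Fix a smooth function $\varphi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let
\[
\mathcal U=\{\xi\in\mathcal H:\|\Pi\xi\|<2,\ \|\Pi^\perp\xi\|<\tfrac14\}.
\]
For $\xi\in\mathcal U$ let $\nu_\xi$ be the probability measure on $S$ proportional to $\varphi(\|\xi-w\|^2)\,d\!\vol_S(w)$. It is supported in $B_4(o)$. The normalizing integral lies between $c$ and $C$, so the density of $\nu_\xi$ and its first two derivatives in $\xi$ are bounded by $C$. Put
\[
\bar w(\xi)=\int w\,d\nu_\xi(w),\qquad\bar\Pi(\xi)=\int\Pi_w\,d\nu_\xi(w).
\]
By \eqref{eq:flat}, the following bounds hold in $C^2(\mathcal U)$:
\[
\|\bar w\|_{C^2}\le C,\qquad\|\Pi^\perp\bar w\|_{C^2}\le Cr,\qquad\|\bar\Pi-\Pi\|_{C^2}\le Cr .
\]
Let
\[
P(\xi)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-\bar\Pi(\xi))^{-1}\,d\zeta
\]
be the spectral projection for the part of the spectrum of $\bar\Pi(\xi)$ near $1$. It is smooth in $\xi$, and $\|P-\Pi\|_{C^2}\le Cr$. Define
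\begin{equation}\label{eq:Sigma}
\Sigma=\big\{\xi\in\mathcal U:(1-P(\xi))(\xi-\bar w(\xi))=0\big\}.
\end{equation}

Since $\|P-\Pi\|<1$, the projection $\Pi^\perp$ is injective on the range of $1-P$. Applying it to the equation in \eqref{eq:Sigma}, we see that this equation is equivalent to
\[
\Pi^\perp\xi=\Pi^\perp\bar w(\xi)+\Pi^\perp(P(\xi)-\Pi)(\xi-\bar w(\xi)).
\]
The right side has $C^2$ norm at most $Cr$. By the contraction principle and the implicit function theorem, $\Sigma$ is the graph of a smooth map $h\colon\{e\in E:\|e\|<2\}\to E^\perp$ with $\|h\|_{C^2}\le Cr$. The Gauss equation gives $|\sec_\Sigma|\le Cr^2$.

For $\xi\in B_{1/8}(o)$, the function $e\mapsto\frac12\|e+h(e)-\xi\|^2$ has Hessian $\mathrm{Id}+O(r)$. So the nearest point projection $\pi\colon B_{1/8}(o)\to\Sigma$ is well defined and smooth, and $\|d\pi-\Pi\|\le Cr$. On $B_{r/20}(p)$ define
\[
g'_p=r^2\,(\pi\circ r^{-1}\Phi)^*g_\Sigma .
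\]
By \eqref{eq:dPhi} this is a Riemannian metric with $g'_p=(1+O(r))\exp_p^*g$. It is locally isometric to $(\Sigma,r^2g_\Sigma)$, so its sectional curvature is bounded by $C$ in absolute value.

\smallskip
\emph{Step 3: independence of the base point.}
Let $q\in B_{r/100}(p)\subset\hat M_p$. The construction at the image of $q$ in $M$ can be carried out on $B_2(q)\subset\hat M_p$. Regard both Hilbert spaces as subspaces of $L^2(B_3(p))$. Enlarging the Hilbert space does not change $\Sigma$, because every solution of the equation in \eqref{eq:Sigma} lies in the closed linear span of $S$.

The two maps $\Phi$ agree on their common domain. Since $\Phi$ is $2$-bi-Lipschitz on $B_{2c_0}(p)$, the two submanifolds $S$ agree in $B_5(o)$. The equation in \eqref{eq:Sigma} depends only on $S$, and not on $F$ or $E$. Hence the two submanifolds $\Sigma$ agree in $B_{1/5}(o)$, and the two projections $\pi$ agree near $r^{-1}\Phi(q)$. Thus $g'_q=g'_p$ at $q$.

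Let $g'$ be the tensor on $M$ whose value at $p$ is the value of $g'_p$ at the center of $\hat M_p$. We have shown that $\exp_p^*g'=g'_p$ on $B_{r/100}(p)$. So $g'$ is a smooth metric with $|\sec_{g'}|\le C$, and $e^{-\theta}g\le g'\le e^\theta g$ if $r$ is small enough.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
Given $\theta>0$, let $\eta_1=\eta(n,\theta)$ be the constant of the Smoothing Theorem. Choose $0<\eta\le\min\{1,\eta_1\}$ so small that Corollary~\ref{cor:chart}(1) holds with $\Psi(\eta)\le\eta_1$. Let $C\ge1$ be the constant of the Regularity Theorem, and choose $t=t(n,\theta)>0$ with
\[
t\le\sqrt\eta/C,\qquad2n(n-1)\,C\,t^2<\eta^2 .
\]

Suppose that $M$ satisfies \eqref{eq:hyp}. Then $\int_M(n(n-1)-\Scal)\le2n(n-1)\vol M$. By the Regularity Theorem, the set $\{\dis(\cdot,t)>\eta\}$ has volume less than $\vol M$. So there is a point $p$ with $\dis(p,t)\le\eta$.

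Now suppose also that $\diam M<t/8$. Then every $q\in M$ has a lift in $B_{t/8}(p)\subset\hat M_p$. Since $\sec\le1\le\eta t^{-2}$, Corollary~\ref{cor:chart}(1) gives $\dis(q,t/8)\le\eta_1$. The Smoothing Theorem therefore applies to $(8/t)^2g$. Scaling back, we obtain a metric $g'$ with
\[
e^{-\theta}g\le g'\le e^\theta g,\qquad|\sec_{g'}|\le C(n)t^{-2}.
\]
This proves the second assertion.

Take $\theta=1$. If $\diam(M,g)\le\eps(n)$ with $\eps(n)$ small enough, then $\max|\sec_{g'}|\cdot\diam(M,g')^2\le\eps_0(n)$. By the theorem of Gromov and Ruh, $M$ is diffeomorphic to an infranilmanifold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Since $M$ is not flat, $\int_M|\Scal|>0$. Rescale so that the average of $|\Scal|$ equals $n(n-1)$. Then \eqref{eq:hyp} holds. If $\diam M\le\eps(n)$, then $\pi_1(M)$ is virtually nilpotent by the Main Theorem. But a closed nonpositively curved manifold with virtually solvable fundamental group is flat \cite{GW,LY}. Hence $\diam M>\eps(n)$, which is the claim.
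\end{proof}

The next section shows that the lower bound in \eqref{eq:hyp} cannot be relaxed to a sublinear integral bound. We do not know whether the upper bound can be relaxed to its most natural consequence.

\begin{question}
Does the Main Theorem remain true if $\sec\le1$ is replaced by the assumption that the conjugate radius is at least $\pi$?
\end{question}

A positive answer would also contain the theorem of \cite{PWY} quoted in the introduction. Our proof does not reach this case, because it depends on \eqref{eq:U} and \eqref{eq:sigma}.

\section{Examples}\label{sec:ex}

The first example shows that the exponent $1$ in the Main Theorem is sharp.

\begin{lemma}\label{lem:ex1}
Let $\phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with $\phi(0)=0$ and $\phi(t)/t\to0$ as $t\to\infty$. For every $n\ge2$ and $\eps>0$ there is a closed $n$-manifold $M$, not homotopy equivalent to an infranilmanifold, with
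\[
\sec\le0,\qquad\diam\le\eps,\qquad\frac1{\vol M}\int_M\phi(|\Scal|)\le\eps .
\]
\end{lemma}

\begin{proof}
Take the double cover of a small flat torus branched at two points. It is a flat surface of genus two with two cone points of angle $4\pi$, and we may assume that its diameter is less than $\eps/3$.

Let $w$ be a smooth convex function with $w(r)=r$ near $0$ and $w(r)=2r-1$ for $r\ge2$. Replace the disc of radius $3\rho/2$ about each cone point by the disc $\{r\le2\rho\}$ with the metric $dr^2+\rho^2w(r/\rho)^2d\vartheta^2$. The resulting metric is smooth. Its curvature lies in $[-C\rho^{-2},0]$ and vanishes outside a set of area $C\rho^2$. Hence
\[
\int\phi(|\Scal|)\le C\rho^2\phi(C\rho^{-2})\to0\qquad\text{as }\rho\to0 ,
\]
while the area and the diameter converge to those of the singular surface. For small $\rho$, the product with a small flat torus $T^{n-2}$ has the required properties.
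\end{proof}

The second example shows that the class \eqref{eq:hyp} is not contained in any class defined by a Bakry--\'Emery bound.

\begin{lemma}\label{lem:ex2}
For all $\eps,\kappa>0$ there is a metric on $T^2$ that satisfies \eqref{eq:hyp} and $\diam\le\eps$, but admits no smooth function $f$ with $\Ric+\Hess f\ge-\kappa g$.
\end{lemma}

\begin{proof}
Fix a flat metric $g_0$, a point $o$, and a smooth function $\psi\ge0$ of integral $1$ that vanishes near $o$. Let $\psi_\rho\ge0$ be a smooth function of integral $1$ supported in the $g_0$-disc $B_\rho$ about $o$. For $0<\alpha\le1$ solve
\[
\Delta_0u=\alpha(\psi_\rho-\psi),\qquad\int u=0 .
\]
The Green function of $\Delta_0$ is bounded above and is bounded away from its pole. So, uniformly for small $\rho$, we have $u\le C$ everywhere and $|u|\le C$ on the support of $\psi$.

The metric $e^{2u}g_0$ has Gauss curvature $K=\alpha e^{-2u}(\psi-\psi_\rho)\le C\alpha$ and diameter at most $C$. Fix $\alpha$ so small that a multiple $g$ of this metric, by a factor independent of $\rho$, has $K\le1$ and $\diam\le\eps$. By the Gauss--Bonnet theorem, $g$ satisfies \eqref{eq:hyp}. Moreover $\int_{B_\rho}K=-\alpha$, while the area and the perimeter of $B_\rho$ tend to $0$ with $\rho$.

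Suppose that $\Ric+\Hess f\ge-\kappa g$. Then $\Hess f\ge-(\kappa+1)g$. Following geodesics from a maximum point of $f$ shows that the oscillation of $f$ is at most $(\kappa+1)\eps^2/2$. Following a geodesic of length $\eps$ in the direction $\nabla f$ then gives $|\nabla f|\le(\kappa+1)\eps$. Integrating $2K+\Delta f\ge-2\kappa$ over $B_\rho$, we get
\[
2\alpha\le(\kappa+1)\,\eps\operatorname{length}(\partial B_\rho)+2\kappa\operatorname{area}(B_\rho),
\]
which is false for small $\rho$.
\end{proof}

\end{document}
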